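\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\od}[1]{\langle#1\rangle}
\newcommand{\ev}[1]{\langle\hspace{-2pt}\langle#1\rangle\hspace{-2pt}\rangle}
\newcommand{\Ea}{{\mathcal E}}
\newcommand{\Oa}{{\mathcal O}}

\begin{document}

\title[Ramsey numbers for three long cycles]
{The Ramsey numbers for three long cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Figaj and {\L}uczak on the
asymptotic value of the Ramsey number for three long cycles of arbitrary
parities. It uses only the Regularity Lemma and K\H{o}nig's theorem.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $F_1,\dots,F_r$, the Ramsey number $R(F_1,\dots,F_r)$ is the least
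$N$ for which every $r$-coloring of the edges of $K_N$ contains, for some $i$,
a copy of $F_i$ in color $i$. This paper is about three long cycles.

Two cycles were dealt with by Faudree and Schelp~\cite{FS} and by
Rosta~\cite{Ros}. For three colors, {\L}uczak~\cite{L} proved that
$R(C_m,C_m,C_m)=(4+o(1))m$ for odd $m$, by reducing the question to one about
matchings in monochromatic components. With the same method Figaj and
{\L}uczak found the asymptotic value for three even cycles~\cite{FL1} (see
also Gy\'arf\'as {\em et al.}~\cite{GRSS}), and then for all
parities~\cite{FL2}. Longer arguments, based on stability, give exact results
for large lengths~\cite{BS,Fer,KSS}, and Jenssen and Skokan~\cite{JS} settled
the case of equal long odd cycles for any number of colors.
Letzter~\cite{Let} showed that in {\L}uczak's method one may work with
complete graphs instead of nearly complete ones, and obtained a simpler proof
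for three paths, or even cycles, of equal length.

Write $\od x$ and $\ev x$ for $x$ rounded down to an odd and to an even
integer, respectively. We prove the following theorem of~\cite{FL2}.

\begin{thm}\label{thm:main}
Let $\al_1,\al_2,\al_3>0$, and let $L_i=\ev{\al_in}$ for $i\in\Ea$ and
$L_i=\od{\al_in}$ for $i\in\Oa$, where $\{1,2,3\}$ is the disjoint union of
$\Ea$ and $\Oa$. Then
$$R(C_{L_1},C_{L_2},C_{L_3})=(c(\al_1,\al_2,\al_3)+o(1))n\,,$$
where, up to the order of the colors, $c(\al_1,\al_2,\al_3)$ equals
\begin{enumerate}
\item[(i)] $\frac12(\al_1+\al_2+\al_3+\max\{\al_1,\al_2,\al_3\})$ if
$\Oa=\emptyset$,
\item[(ii)] $\max\{2\al_1+\al_2,\ \al_1+2\al_2,\
\frac12\al_1+\frac12\al_2+\al_3\}$ if $\Oa=\{3\}$,
\item[(iii)] $\max\{4\al_1,\ \al_1+2\al_2,\ \al_1+2\al_3\}$ if $\Oa=\{2,3\}$,
\item[(iv)] $4\max\{\al_1,\al_2,\al_3\}$ if $\Oa=\{1,2,3\}$.
\end{enumerate}
\end{thm}

The proof in~\cite{FL2} takes (i) from~\cite{FL1} and (iv) from~\cite{L}, and
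derives (ii) and (iii) from Tutte's theorem and a series of lemmas on nearly
complete graphs with holes. Here all four parts are proved from scratch. We
replace matchings by their duals, fractional vertex covers, and remove all
error terms at the outset. Part (i) then becomes a short induction. Two
applications of it give (ii), one application and an edge count give (iii),
and (iv) follows from the Cauchy--Schwarz inequality.

Several ingredients are borrowed. The reduction to a complete graph follows
{\L}uczak~\cite{L} and Letzter~\cite{Let}; covers were used for this purpose
in the bipartite setting in~\cite{BLS,AY}. The step in (i) which deletes a
vertex to lower the bound in one color has a counterpart in~\cite{Let}.
Discarding the smaller side of a bipartite color, and the edge count in
(iii), come from~\cite{FL2}. The subcubes in (iv) come from~\cite{JS} (see
also~\cite{LSS}). What appears to be new is the proof of
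Lemma~\ref{l:even}, its use in place of the lemmas on holes, and the weighting
in Section~\ref{sec:odd}, which replaces the nonlinear optimization
of~\cite{JS} when only the asymptotic value is wanted.

The paper is organized as follows. Section~\ref{sec:covers} reduces the upper
bounds to an exact statement about covers, Theorem~\ref{thm:cover}. Its four
cases are proved in Sections~\ref{sec:even}--\ref{sec:odd}.
Section~\ref{sec:lower} gives one construction for all the lower bounds.

We call the colors in $\Ea$ even and those in $\Oa$ odd. In a colored graph,
$G_i$ is the spanning subgraph formed by the edges of color $i$. Components
are identified with their vertex sets, and an isolated vertex is a component.
For a function $f$ on the vertices we put $f(A)=\sum_{v\in A}f(v)$.

\section{Cycles and covers}\label{sec:covers}

It will be convenient to allow loops; a loop counts as an odd cycle. A
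\emph{full coloring} of a finite set $V$ gives one of the three colors to
every pair $uv$ of elements of $V$, \emph{including those with $u=v$}.

A \emph{cover} of a graph is a function $f$ from its vertices to $\{0,1,2\}$
such that $f(u)+f(v)\ge2$ for every edge $uv$. Its \emph{weight} is the sum
of its values. A graph is \emph{$a$-bounded} if each of its components has a
cover of weight at most $a$, and \emph{weakly $a$-bounded} if this holds for
each non-bipartite component. Both properties pass to subgraphs. A graph
whose edges all lie inside a set of $w$ vertices is $w$-bounded, since the
indicator of this set is a cover. A colored graph is
\emph{$(a_1,a_2,a_3)$-bounded} if $G_i$ is $a_i$-bounded for each even color
$i$, and weakly $a_i$-bounded for each odd color $i$.

\begin{thm}\label{thm:cover}
Let $a_1,a_2,a_3>0$. If a set $V$ has an $(a_1,a_2,a_3)$-bounded full
coloring, then $|V|\le c(a_1,a_2,a_3)$.
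\end{thm}

In this section we deduce the upper bounds in Theorem~\ref{thm:main} from
Theorem~\ref{thm:cover}. We use K\H{o}nig's theorem, that in a bipartite graph
a largest matching and a smallest set of vertices meeting all edges have the
same size, and the three-color form of Szemer\'edi's Regularity
Lemma~\cite{Sz,KS}. The density of a pair $(A,B)$ of disjoint vertex sets is
$d(A,B)=e(A,B)/(|A||B|)$. The pair is \emph{$\eps$-regular} if
$|d(A',B')-d(A,B)|<\eps$ whenever $A'\subseteq A$, $B'\subseteq B$,
$|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$.

\begin{lemma}[Regularity Lemma]\label{l:reg}
For every $\eps>0$ there is $K$ with the following property. Every
three-colored $K_N$ with $N\ge K$ has $k$ disjoint vertex sets, called
clusters, of a common size $m$, such that $1/\eps\le k\le K$,
$km\ge(1-\eps)N$, and all but at most $\eps k^2$ pairs of clusters are
$\eps$-regular in all three colors.\qed
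\end{lemma}

Cycles will be found by the usual greedy embedding.

\begin{lemma}\label{l:walk}
Let $0<\eps\le1/12$, $m\ge1/\eps$ and $L\ge3$. Suppose that a graph $G$ has
disjoint clusters of size $m$, and let $U_1,\dots,U_L$ be a cyclic sequence
of clusters in which consecutive terms are distinct and form $\eps$-regular
pairs of density at least $1/3$. If no cluster occurs more than $(1-6\eps)m$
times, then $G$ contains $C_L$.
\end{lemma}

\begin{proof}
If $U,U'$ are consecutive, $A\subseteq U'$ and $|A|\ge\eps m$, then by
regularity fewer than $\eps m$ vertices of $U$ have fewer than $|A|/4$
neighbors in~$A$. So we can pick $v_1\in U_1$ with at least $m/4$ neighbors
in each of $U_2$ and~$U_L$. Reserve a set $A_L$ of
$\lceil\eps m\rceil\le2\eps m$ of its neighbors in $U_L$. For $1<j<L$ we
shall pick $v_j$ from
$$A_j=U_j\setminus(A_L\cup\{v_1,\dots,v_{j-1}\})\,,$$
which has at least $4\eps m$ elements. Suppose that $v_{j-1}$ has at least
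$\eps m$ neighbors in $A_j$, as is the case for $j=2$. Since
$U_{j+1}\ne U_j$, the set $A_{j+1}$ does not depend on the choice of $v_j$.
Hence one of these neighbors has at least $|A_{j+1}|/4$ neighbors in
$A_{j+1}$, and we take it as $v_j$. This lets us continue up to $v_{L-1}$,
and any neighbor of $v_{L-1}$ in $A_L$ closes the cycle.
\end{proof}

The next lemma, a version for covers of Letzter's reduction~\cite{Let},
disposes of the irregular pairs.

\begin{lemma}\label{l:full}
Let $0<\eps<1$, $\beta\ge1$ and $\tau=(12\beta+5)^3$. Let $H$ be an
$(a_1,a_2,a_3)$-bounded colored graph on $k\ge1/\eps$ vertices, with at most
$\eps k^2$ non-adjacent pairs of distinct vertices, and let $a_i\ge k/\beta$
for all $i$. Then some set of at least $(1-2\tau\sqrt\eps)k$ vertices has an
$(a_1,a_2,a_3)$-bounded full coloring.
\end{lemma}

\begin{proof}
Fix a color $i$. If it is odd, label the vertices of its bipartite components
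`left' and `right' according to a bipartition, and set these components
aside. Each remaining component has a cover of weight at most $a_i$; denote
the union of these covers by $f_i$. Starting with the components as groups,
merge two groups whenever their total weight is at most $a_i$. In the end at
most one group has weight at most $a_i/2$, so there are at most
$4k/a_i+1\le4\beta+1$ groups. Label each vertex $v$ of a group by that group
and the value $f_i(v)$.

The \emph{type} of a vertex is the triple of its labels, so there are at most
$\tau$ types. Delete the vertices of all types which occur at most
$2\sqrt\eps k$ times. Any two remaining types, equal or not, are represented
by more than $\eps k^2$ pairs of distinct vertices, and thus by an edge
of~$H$. Choose one such edge, and give its color to all pairs with these two
types, including the loops when the types are equal.

In the resulting full coloring, an edge $uv$ of color $i$ either joins `left'
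to `right' in that color, or lies in one of its groups and satisfies
$f_i(u)+f_i(v)\ge2$. Hence the coloring is $(a_1,a_2,a_3)$-bounded.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $c=c(\al_1,\al_2,\al_3)$, $\delta>0$ and $N=\lceil(c+\delta)n\rceil$.
Take $\eps$ small in terms of $\delta$ and the $\al_i$, and then $n$ large.
Suppose that a coloring of $K_N$ has no $C_{L_i}$ in color $i$ for any $i$,
and apply Lemma~\ref{l:reg}. Since $n$ is large, $\eps m\ge2k$ and
$L_i\ge3k$. Let $H$ be the graph on the clusters whose edges are the pairs
regular in all three colors, each given its most frequent color. We claim
that $H$ is $(a_1,a_2,a_3)$-bounded, where
$$a_i=\frac{\al_in}{(1-9\eps)m}\,.$$

If not, then some component $C$ of a color $i$, non-bipartite if $i$ is an
odd color, has no cover of weight at most $a_i$. Form a bipartite graph on
two copies of $C$ by replacing each edge $uv$ of color $i$ in $C$ with the
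two edges $u'v''$ and $v'u''$. If a set $S$ meets all its edges, then the
number of copies of $v$ in $S$ is a cover of $C$ of weight $|S|$. So by
K\H{o}nig's theorem this graph has a matching with more than $a_i$ edges. It
projects to a list $M$ of more than $a_i$ edges of color $i$ in $C$, possibly
with repetitions, which uses each vertex at most twice.

There is a closed walk of color $i$ through all vertices of $C$ whose length
is at most $3k$ and has the parity of $L_i$: go around a spanning tree and,
if $L_i$ is odd, around an odd cycle. For each entry $uv$ of $M$, insert into
this walk up to $t=\lfloor(1/2-4\eps)m\rfloor$ detours from $u$ to $v$ and
back. Each detour adds $2$ to the length, and
$2t|M|\ge(1-9\eps)ma_i\ge L_i$, so we can make the length exactly $L_i$. No
cluster is visited more than $3k+2t\le(1-6\eps)m$ times. Now
Lemma~\ref{l:walk} gives $C_{L_i}$ in color $i$, and the claim follows.

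We have $a_i\ge\al_ink/N\ge k/\beta$ for $\beta=(c+\delta+1)/\min_i\al_i$,
which does not depend on $\eps$. Since the function $c$ is homogeneous,
Lemma~\ref{l:full} and Theorem~\ref{thm:cover} give
$$(1-2\tau\sqrt\eps)k\le c(a_1,a_2,a_3)=\frac{cn}{(1-9\eps)m}\,.$$
As $km\ge(1-\eps)(c+\delta)n$, this is false for small $\eps$.
\end{proof}

\section{Three cycles: all even}\label{sec:even}

From here to the end of Section~\ref{sec:odd} all colorings are full. The
following lemma is Theorem~\ref{thm:cover} in case (i).

\begin{lemma}\label{l:even}
Let $a_1,a_2,a_3\ge0$. If in a full coloring of $V$ each $G_i$ is
$a_i$-bounded, then
$$2|V|\le a_1+a_2+a_3+\max\{a_1,a_2,a_3\}\,.$$
\end{lemma}

\begin{proof}
Take a counterexample with $|V|$ as small as possible, and let $f_i$ be a
cover of $G_i$ with weight at most $a_i$ on each component. Suppose that we
choose a component $B_i$ of each $G_i$, and a color $j$. Let $g_i$ equal
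$f_i$ on $B_i$ and $0$ elsewhere, and call a vertex $u$ \emph{paid} if
$$g_1(u)+g_2(u)+g_3(u)+g_j(u)\ge2\,.$$
The left-hand side sums over $V$ to at most $a_1+a_2+a_3+a_j$, so
\emph{every choice leaves some vertex unpaid}. By the definition of a cover,
\begin{enumerate}
\item[$(*)$] if $v\in B_i$ and $uv$ has color $i$, then $u$ is paid provided
that $f_i(v)=0$, or that $f_i(v)=1$ and $i=j$.
\end{enumerate}

First, $f_1(v)+f_2(v)+f_3(v)\ge2$ for every $v$. Otherwise choose the three
components containing $v$, and a color $j$ with $f_i(v)=0$ for $i\ne j$; by
$(*)$, all vertices are paid, including $v$. Consequently,
\begin{enumerate}
\item[$(**)$] the vertices of $B_1\cap B_2\cap B_3$ are always paid.
\end{enumerate}
In particular, $|V|\ge2$.

Second, no $G_i$ is connected. Indeed, suppose that $G_i$ is connected. If
$f_i(v)=2$ for some $v$, then deleting $v$ and lowering $a_i$ by $2$ gives a
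smaller counterexample. Otherwise $f_i=1$ at both ends of every edge of
$G_i$, and so $|V|\le a_i$, which is again a contradiction.

Now let $B_1$ be a largest monochromatic component, renaming the colors if
necessary. Take $x\notin B_1$, and let $B_2,B_3$ be the components of
$G_2,G_3$ containing $x$. The edges from $x$ to $B_1$ show that
$B_1\subseteq B_2\cup B_3$, while by maximality $B_1$ is contained in neither
$B_2$ nor $B_3$. Hence the three sets
$$X_1=(B_2\cap B_3)\setminus B_1,\quad X_2=(B_1\cap B_3)\setminus B_2,\quad
X_3=(B_1\cap B_2)\setminus B_3$$
are non-empty. No vertex belongs to $B_i$ alone, since no color would be
available for its edges to $X_i$. Thus $V$ is partitioned into $X_1,X_2,X_3$,
$B_1\cap B_2\cap B_3$, and $X_0=V\setminus(B_1\cup B_2\cup B_3)$. (This
description of colorings without a connected color is well known;
cf.~\cite{Pok}.) We distinguish two cases.

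\medskip

{\sl Case 1.} $X_0=\emptyset$.

\smallskip

By $(**)$ an unpaid vertex $v$ lies in some $X_i$. By symmetry we may assume
that $v\in X_1$, $f_2(v)\le1$ and $f_3(v)=0$. Replace $B_1$ by the component
$B_1'$ of $G_1$ containing $v$, and take $j=2$. Since $B_1'$ is disjoint from
$B_1$, it lies in $X_1\subseteq B_2\cap B_3$, so its vertices are paid by
$(**)$. Every other vertex is joined to $v$ in color $2$ or $3$, and is paid
by $(*)$. This is a contradiction.

\medskip

{\sl Case 2.} $X_0\ne\emptyset$.

\smallskip

No color is available between $X_0$ and $B_1\cap B_2\cap B_3$, so the latter
set is empty. For $\{i,h,l\}=\{1,2,3\}$, the only color available between
$X_0$ and $X_i$, or between $X_h$ and $X_l$, is $i$. So we can rename the
four parts $Y_0,\dots,Y_3$ in such a way that $Y_0$ is a largest one and all
edges between $Y_0$ and $Y_i$ have color $i$. Let $p_i$ be the minimum of
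$f_i$ on $Y_0$. Then $f_i\ge2-p_i$ on $Y_i$, and $Y_0\cup Y_i$ lies in one
component of $G_i$, so
$$a_i\ge p_i|Y_0|+(2-p_i)|Y_i|\ge2|Y_i|\,.$$
If $p_j\ge1$ for some $j$, then $a_j\ge|Y_0|+|Y_j|$, and hence
$a_1+a_2+a_3+a_j\ge2|V|$. Otherwise $f_i=2$ on $Y_i$ for each $i$, and by
$(**)$ the three components containing $Y_0$ make all vertices paid. Either
way we have a contradiction.
\end{proof}

\section{Three cycles: one odd, two even}\label{sec:one}

Let $W_i$ denote the union of the non-bipartite components of $G_i$. Fix a
bipartition of $G_i-W_i$, and call its two classes the \emph{sides} of
color~$i$. Lemma~\ref{l:even} limits the size of $W_i$.

\begin{cor}\label{c:small}
Suppose that in a full coloring of $V$ two of the colors are $x$-bounded and
$y$-bounded, where $x\ge y$, and the remaining color $i$ is weakly
$b$-bounded. If $|V|>(x+y)/2+\max\{x,b\}$, then $|W_i|\le(x+y)/2$.
\end{cor}

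\begin{proof}
The graph $G_i$ is $z$-bounded for $z=\max\{x,b,|V|-|W_i|\}$, so
Lemma~\ref{l:even} gives $|V|\le(x+y)/2+z$. By the assumption on $|V|$, we
must have $z=|V|-|W_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover} in case {\rm(ii)}]
Assume that $a_1\ge a_2$ and $|V|>c(a_1,a_2,a_3)$. Then
Corollary~\ref{c:small} applies with $(x,y,b)=(a_1,a_2,a_3)$, and gives
$|W_3|\le a_1$. Let $X$ be a larger side of color $3$. Within $X\cup W_3$ all
edges of color $3$ lie in $W_3$, so there this color is $|W_3|$-bounded.
Lemma~\ref{l:even} applied to $X\cup W_3$ yields
$$2|X|+2|W_3|\le2a_1+a_2+|W_3|\,.$$
Hence $|V|\le2|X|+|W_3|\le2a_1+a_2$, a contradiction.
\end{proof}

\section{Three cycles: two odd, one even}\label{sec:two}

We need a weighted analogue of the edge bound of Erd\H{o}s and
Gallai~\cite{EG}. With covers its proof is immediate.

\begin{lemma}\label{l:count}
Let $G$ be an $a$-bounded graph on $V$, and let $y\colon V\to[0,\infty)$. Then
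$$\sum_{(u,v):\ uv\in E(G)}\min\{y(u),y(v)\}\le a\,y(V)\,,$$
where the sum is over ordered pairs.
\end{lemma}

\begin{proof}
Let $f$ be a cover of a component $C$ with $f(C)\le a$. For an edge $uv$ of
$C$ we have $\min\{y(u),y(v)\}\le\frac12(f(u)y(v)+f(v)y(u))$. The sum of the
right-hand side over all $u,v\in C$ is $f(C)y(C)\le a\,y(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover} in case {\rm(iii)}]
Put $a=a_1$, $b=\max\{a_2,a_3\}$ and $N=|V|$, and suppose that
$N>\max\{4a,a+2b\}$.

We first count the $N^2$ ordered pairs by color, using Lemma~\ref{l:count}
with $y\equiv1$. At most $aN$ of them have color $1$. If $i\in\{2,3\}$ and
$w=|W_i|>a$, then the number of those of color $i$ is at most
$$\tfrac12(N-w)^2+bw<\tfrac12(N-w)(N-a)+\tfrac12(N-a)w=\tfrac12N(N-a)\,.$$
This cannot happen for both colors, so we may assume that $W=W_3$ has at most
$a$ vertices.

Let $X$ be a larger side of color $3$, and let $U=X\cup W$, so that
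$|U|+|X|\ge N$. On $U$, color $3$ is $|W|$-bounded, and
$$2|U|\ge N+|W|>a+|W|+2\max\{a,b\}\,.$$
By Corollary~\ref{c:small} applied to $U$, the union $R$ of the non-bipartite
components of $G_2[U]$ has at most $(a+|W|)/2\le a$ vertices. Take a
bipartition of $G_2[U\setminus R]$, and let $Z$ be a class for which
$|Z|+|Z\cap X|$ is larger. Put $T=Z\cup R$ and $D=Z\cap X$. Then
\begin{equation}\label{eq:T}
2(|T|+|D|)\ge2|R|+|U\setminus R|+|X\setminus R|\ge|U|+|X|>4a\,.
\end{equation}

Within $T$, color $2$ occurs only inside $R$, and color $3$ only inside $W$.
So all edges between $D$ and $T$ have color $1$, and so do all edges between
$P=Z\cap W$ and $P'=R\cap X$. The sets $D,P,P'$ are disjoint. Let
$\mu=\min\{|P|,|P'|\}$. Since $T=D\cup P\cup R$ and
$T\subseteq D\cup P'\cup W$, we have $|T|\le|D|+\mu+a$, and \eqref{eq:T}
gives
$$2|D|+\mu>a\,.$$
As $\mu\le|W|\le a$, the set $D$ is non-empty. Hence $T$ lies in one
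component of $G_1$, which has a cover $f$ with $f(T)\le a$. By \eqref{eq:T}
we have $|T|>a$, so $f$ vanishes at some vertex of $T$, and this forces $f=2$
on~$D$. Adding the contribution of $\mu$ disjoint edges between $P$ and $P'$,
we get $f(T)\ge2|D|+2\mu>a$, a contradiction.
\end{proof}

\section{Three cycles: all odd}\label{sec:odd}

In the last case we spread each vertex uniformly over a subcube of
$\{0,1\}^3$ and estimate the second moment.

\begin{proof}[Proof of Theorem~\ref{thm:cover} in case {\rm(iv)}]
Put $a=\max\{a_1,a_2,a_3\}$, and number the two sides of each color $0$
and~$1$. For $v\in V$ let $Q_v$ be the set of those $x\in\{0,1\}^3$ for which
$x_i$ is the side of $v$ in color $i$ whenever $v\notin W_i$. If $v$ belongs
to $s(v)$ of the sets $W_i$, then $|Q_v|=2^{s(v)}$. Define
$$y(v)=2^{-s(v)}\quad\text{and}\quad h(x)=\sum_{v:\ x\in Q_v}y(v)\,.$$
Then $\sum_xh(x)=|V|$, and by the Cauchy--Schwarz inequality
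$$\frac{|V|^2}{8}\le\sum_xh(x)^2=\sum_{u,v\in V}y(u)y(v)|Q_u\cap Q_v|\,.$$
Each term on the right is at most $\min\{y(u),y(v)\}$. If $uv$ has color $i$
and does not lie in $W_i$, then $u$ and $v$ are on opposite sides of color
$i$, and the term vanishes. So Lemma~\ref{l:count}, applied to the three
graphs $G_i[W_i]$, gives
$$\frac{|V|^2}{8}\le a\sum_{i=1}^3y(W_i)=a\sum_{v\in V}s(v)2^{-s(v)}
\le\frac{a|V|}2\,.$$
Hence $|V|\le4a$.
\end{proof}

{\sl Remark.} With $r$ odd colors the same computation gives
$|V|\le2^{r-1}a$, and in Section~\ref{sec:covers} only the constants change.
This recovers the asymptotic form of the theorem of Jenssen and
Skokan~\cite{JS}, though not their exact result.

\section{The lower bounds}\label{sec:lower}

The four formulas of Theorem~\ref{thm:main} can be written as one:
\begin{equation}\label{eq:c}
c(\al_1,\al_2,\al_3)=\max_{j}\ 2^{|\Oa\setminus\{j\}|}
\Big(\al_j+\frac12\sum_{i\in\Ea\setminus\{j\}}\al_i\Big)\,.
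\end{equation}
Accordingly, the known colorings~\cite{BE,FL1,FL2} can be given in a uniform
way.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Fix a color $j$. Take a clique of color $j$ on $L_j-1$ vertices. For each
even color $i\ne j$ in turn, add a set $S_i$ of $L_i/2-1$ new vertices, and
give color $i$ to all new edges. Every edge of color $i$ meets $S_i$, so a
cycle of this color has at most $2|S_i|<L_i$ vertices. Next, for each odd
color $i\ne j$ in turn, take two disjoint copies of the coloring built so
far, and give color $i$ to all edges between them. This makes color $i$
bipartite, and leaves the components of the other colors unchanged up to
isomorphism. The final coloring has no $C_{L_i}$ in color $i$ for any $i$,
and its number of vertices is
$$2^{|\Oa\setminus\{j\}|}
\Big(L_j-1+\sum_{i\in\Ea\setminus\{j\}}(L_i/2-1)\Big)\,.$$
For a color $j$ attaining the maximum in \eqref{eq:c} this is
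$c(\al_1,\al_2,\al_3)n-O(1)$, which finishes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
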